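# A short proof of Neumann–Dirichlet eigenvalue inequalities for weighted Schrödinger operators on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmatzler proved that the Neumann and Dirichlet eigenvalues of $\rho^{-1}(-\Delta+V)$ on a piecewise smooth convex domain in $\mathbb R^d$ satisfy $\mu_d\le\lambda_1$ if $\lambda_1\rho-V$ is convex, with strict and symmetric refinements. We give a short self-contained proof of the whole theorem. It works on every bounded convex domain and shows that for $d\ge2$ the inequalities are always strict.

## 1. The result

Let $\Omega\subset\mathbb R^d$ be a bounded convex domain. Let $\rho>0$ and $V$ be real functions with $\rho,1/\rho,V\in L^\infty(\Omega)$. Denote by $\lambda_1\le\lambda_2\le\cdots$ and $\mu_1\le\mu_2\le\cdots$ the Dirichlet and Neumann eigenvalues of $\rho^{-1}(-\Delta+V)$.

**Theorem 1.** *Suppose that $q=\lambda_1\rho-V$ is convex.*

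*(a) Then $\mu_d<\lambda_1$.*

*(b) If $\Omega,\rho,V$ are invariant under $x\mapsto-x$, then $\mu_{d+1}\le\lambda_1$. This inequality is strict unless $d=1$ and $q$ is constant.*

The exception is necessary, since $\mu_2=\lambda_1$ for $-d^2/dx^2$ on an interval.

Theorem 1 contains all three parts of Schmatzler's main theorem [S, Theorem 4.2]. That theorem also assumes that $\partial\Omega$ is piecewise smooth and that $\rho,V\in W^{1,\infty}$. It gives $\mu_d\le\lambda_1$, and $\mu_{d+1}\le\lambda_1$ under symmetry in every coordinate. It gives strictness if all principal curvatures are positive on an open part of $\partial\Omega$ (a condition for $d\ge2$), or if $D^2q$ is positive definite on an open set.

### Previous results and proofs

The use of derivatives of a Dirichlet eigenfunction as Neumann trial functions is due to Payne [P] and to Levine and Weinberger [LW]. The latter proved $\mu_{k+d}\le\lambda_k$ for the Laplacian on convex domains, with strictness for sufficiently smooth boundaries. Rohleder [R1] treated $\rho=1$ and concave $V\in W^{2,\infty}$, including the symmetric case. I use the same trial functions, and I use the convexity of $q$ and the symmetry as in [R1, S]. Recent strict inequalities on non-convex domains [R2, F2] concern the Laplacian and do not give Theorem 1.

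The two existing proofs with variable coefficients both quote $H^2$-regularity on convex domains. Each then needs an exact integration-by-parts identity for $H^2$ functions on a nonsmooth domain.

* In [S], the identity is proved on piecewise smooth domains, using capacity, trace extensions and a Hodge-theoretic boundary value problem. Strictness from curvature uses unique continuation.
* In [R1], an identity on polyhedra is quoted from [G, LR]. General convex domains are reached through convergence of the Dirichlet and Neumann spectra under domain approximation. This limit does not give strictness from curvature.

### What is new

1. **No identity on a nonsmooth domain is needed.** An inequality suffices, and it passes to weak limits. It comes out of the classical proof of $H^2$-regularity [K; G, §3.2], so one short lemma, proved here in full, replaces both the quoted regularity theorem and the identity. No spectral convergence is used.
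2. **Strictness follows by testing the equality case against a linear function.** This needs neither positive curvature nor unique continuation.
3. **The theorem becomes stronger.** The regularity hypotheses and the extra conditions for strictness disappear, and central symmetry suffices.

The proof of Theorem 1 occupies Sections 2 and 3. Besides basic Sobolev space theory, it uses only eigenfunction expansions, positivity and simplicity of ground states, and smooth solvability of Poisson's equation on smooth domains. Section 4 proves the two companion results [S, Theorems 4.3 and 5.9] and is not needed for Theorem 1.

**Notation.** Subscripts on functions denote derivatives: $u_j=\partial_ju$ and $u_b=b\cdot\nabla u$. The coordinates are $x_j$, and the outer unit normal is $\nu=(\nu_1,\dots,\nu_d)$. Unmarked integrals are over $\Omega$. Functions are real unless stated otherwise.

## 2. One inequality

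Every $u\in H^2\cap H^1_0(\Omega)$ satisfies
$$\nabla u=u_\nu\,\nu\quad\text{a.e. on }\partial\Omega. \tag{1}$$
Indeed, for smooth $\eta$, the expression $\int_{\partial\Omega}\eta\,u_i\nu_j=\int(\eta u_{ij}-\eta_{ij}u)$ is symmetric in $i,j$. Hence $u_i\nu_j=u_j\nu_i$ on $\partial\Omega$.

**Lemma 2.** *If $u\in H^1_0(\Omega)$ and $\Delta u\in L^2(\Omega)$, then $u\in H^2(\Omega)$ and*
$$P_b(u):=\int\big(\Delta u\;u_{bb}-|\nabla u_b|^2\big)\ge0\qquad\text{for all }b\in\mathbb R^d.$$

*Proof.* **Smooth case.** Suppose that $\partial\Omega$ is smooth and $u\in C^\infty(\overline\Omega)$. We may take $b=e_1$. Then $P_b(u)=\frac12\sum_{j\ge2}\int B^j(u,u)$, where
$$B^j(u,w):=u_{11}w_{jj}+u_{jj}w_{11}-2u_{1j}w_{1j}
=\partial_1(u_1w_{jj}-u_jw_{1j})+\partial_j(u_jw_{11}-u_1w_{1j}).$$
The vector $\tau^j=\nu_1e_j-\nu_je_1$ is tangent to $\partial\Omega$. For smooth $w$ vanishing on $\partial\Omega$, the divergence theorem and (1) give
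$$\int B^j(u,w)=\int_{\partial\Omega}u_\nu\,D^2w(\tau^j,\tau^j)=\int_{\partial\Omega}u_\nu w_\nu\,\mathrm{II}(\tau^j,\tau^j). \tag{2}$$
Here $\mathrm{II}(\gamma',\gamma')=-\nu\cdot\gamma''$, for curves $\gamma$ in $\partial\Omega$, is the second fundamental form. The last equality comes from differentiating $w\circ\gamma=0$ twice. By convexity $\mathrm{II}\ge0$, so the choice $w=u$ gives $P_b(u)\ge0$.

**General case.** Choose smooth convex domains $\Omega_n\subset\Omega$ that eventually contain each compact subset of $\Omega$. For example, assume $0\in\Omega$ and write $\Omega=\{p<1\}$ with $p$ the Minkowski gauge. Mollifying $p$ with even kernels gives smooth convex functions $p^n\ge p$ that converge uniformly to $p$. Take $\Omega_n=\{p^n<1\}$ for large $n$.

Choose $f^n\in C_c^\infty(\Omega)$ with $f^n\to\Delta u$ in $L^2$. Let $u^n\in C^\infty(\overline{\Omega_n})$ solve $\Delta u^n=f^n$ in $\Omega_n$ with zero boundary values. Extended by zero, the $u^n$ are bounded in $H^1_0(\Omega)$, by Poincaré's inequality. Every weak limit point has Laplacian $\Delta u$, so $u^n\rightharpoonup u$.

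Summing the smooth case over $b=e_1,\dots,e_d$ gives $\int_{\Omega_n}|D^2u^n|^2\le\int|f^n|^2$. Hence $u\in H^2(\Omega)$ and $\mathbf 1_{\Omega_n}D^2u^n\rightharpoonup D^2u$ in $L^2(\Omega)$. Therefore
$$\int|\nabla u_b|^2\le\liminf_n\int_{\Omega_n}|\nabla u^n_b|^2\le\lim_n\int_{\Omega_n}f^n\,u^n_{bb}=\int\Delta u\;u_{bb}.\qquad\square$$

## 3. Proof of Theorem 1

Let $u$ be a Dirichlet eigenfunction with eigenvalue $\lambda$, and put $q=\lambda\rho-V$. Then $-\Delta u=qu$, and $u\in H^2$ by Lemma 2. On $H^1(\Omega)$ define
$$Q(v,w)=\int(\nabla v\cdot\nabla w-qvw),\qquad Q(v)=Q(v,v).$$
The equation for $u$ gives
$$Q(u_b)=-P_b(u)-\int q\,(uu_b)_b \tag{3}$$
and, after one integration by parts,
$$Q(u_b,\eta)=-\int q\,(u\eta)_b\qquad\text{for }\eta\in C_c^\infty(\Omega). \tag{4}$$

Let $\psi^1,\psi^2,\dots$ be the Neumann eigenfunctions, orthonormal in $L^2(\rho\,dx)$. The expansion $Q(v,w)=\sum_j(\mu_j-\lambda)\langle v,\psi^j\rangle_\rho\langle w,\psi^j\rangle_\rho$ gives the variational principle in the following form.

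> **(M)** If $v\ne0$ is orthogonal to $\psi^1,\dots,\psi^{m-1}$ and $Q(v)\le0$, then $\mu_m\le\lambda$. If moreover $\mu_m=\lambda$, then $Q(v,w)=0$ for all $w\in H^1(\Omega)$.

For the rest of this section, $\lambda=\lambda_1$, $u>0$, and $q$ is convex.

**Step 1: $Q(u_b)\le0$ for every $b$.** By (3) and Lemma 2, it suffices to show that $\int q\,(uu_b)_b\ge0$. If $g$ is smooth and convex near $\overline\Omega$, then, since $u\in H^1_0$,
$$\int g\,(uu_b)_b=-\int g_b\,uu_b=\tfrac12\int g_{bb}\,u^2\ge0.$$
Now $q$ is a bounded pointwise limit of such functions $g$: dilate it slightly about a point of $\Omega$ and mollify. The claim follows by dominated convergence.

**Step 2: the non-strict inequalities.** For $b\ne0$ we have $u_b\neq0$, because $\int(b\cdot x)u_b=-|b|^2\int u<0$.

Put $m=d$ in case (a) and $m=d+1$ in case (b). There is a unit vector $b$ such that $u_b$ is orthogonal to $\psi^1,\dots,\psi^{m-1}$. In case (a), these are $d-1$ linear conditions on $b$. In case (b), the ground states $u$ and $\psi^1$ are even, so the odd function $u_b$ is automatically orthogonal to $\psi^1$, and again $d-1$ conditions remain. By Step 1 and (M), $\mu_m\le\lambda_1$.

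**Step 3: strictness.** Suppose that $\mu_m=\lambda_1$, and rotate so that $b=e_1$. By (M), $Q(u_1,w)=0$ for all $w\in H^1(\Omega)$.

The convex function $q$ is locally Lipschitz, so (4) gives $uq_1=0$. Thus $q_1=0$. If $d=1$, then $q$ is constant, which is the exception in (b). That constant is positive because $Q(u)=0$. So $Q(1)<0$, and $\mu_1<\lambda_1$ holds in this case too.

Let $d\ge2$, and test with $w=x_1$. Since $q_1=0$ and $x_1u\in H^1_0$, we have $\int q\,(x_1u)_1=0$. Using this, the equation and (1), we get
$$0=Q(u_1,x_1)=\int(u_{11}+qu)=-\sum_{j\ge2}\int u_{jj}=-\int_{\partial\Omega}u_\nu\,(\nu_2^2+\dots+\nu_d^2). \tag{5}$$
Since $u>0$, we have $u_\nu\le0$. To see this for traces, note that for smooth $\eta\ge0$,
$$\int_{\partial\Omega}\eta u_\nu=\lim_{\varepsilon\downarrow0}\int\min(u/\varepsilon,1)\operatorname{div}(\eta\nabla u)=-\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_{\{u<\varepsilon\}}\eta|\nabla u|^2\le0.$$

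So (5) forces $u_2=u_\nu\nu_2=0$ on $\partial\Omega$, that is, $u_2\in H^1_0(\Omega)$. By Step 1, $Q(u_2)\le0$. Since $\lambda_1$ is the lowest Dirichlet eigenvalue and is simple, $u_2=cu$ for a constant $c$. But $\int u_2=0$, so $c=0$. This contradicts $u_2\ne0$ and proves Theorem 1. $\square$

**Remark.** A reader willing to quote the textbook regularity theorem for convex domains, with its Miranda–Talenti bound $\|D^2u\|_2\le\|\Delta u\|_2$, can get Lemma 2 by scaling alone. With $I_{ij}=\int(u_{ii}u_{jj}-u_{ij}^2)$, the bound says $\sum_{i<j}I_{ij}\ge0$. Apply it to $u(tx_1,x_2,\dots,x_d)$, whose domain is again convex. This gives
$$t^2P_{e_1}(u)+\sum_{2\le i<j}I_{ij}\ge0,$$
and $t\to\infty$ gives $P_{e_1}(u)\ge0$. The proof above does not rely on this shortcut.

## 4. The companion theorems

The strict inequalities in this section, and only these, use unique continuation [A; H, Theorem 17.2.6]. Let $A$ be smooth and positive definite and let $q$ be bounded. Then a weak solution of $-\operatorname{div}A\nabla v=qv$ on a connected open set vanishes identically if it vanishes on a nonempty open subset. Extension by zero gives the usual consequence.

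> **(U)** A solution in $H^1_0(\Omega)$ is zero if its conormal derivative vanishes on a nonempty open part of $\partial\Omega$.

In both proofs, $\lambda=\lambda_k$ and $Z$ is the span of the first $k$ Dirichlet eigenfunctions. Thus $Q\le0$ on $Z$.

**Theorem 3** ([S, Theorem 4.3], here without piecewise smoothness). *Let $\Omega,\rho,V$ be as in the first paragraph of Section 1. Suppose that $\rho_b=V_b=0$ for all $b$ in an $r$-dimensional subspace $E\subset\mathbb R^d$. Then $\mu_{k+r}\le\lambda_k$ for all $k$. The inequality is strict if $d\ge2$ and $\partial\Omega$ has a nonempty smooth open part $\Gamma$ with positive principal curvatures.*

*Proof.* Let $u$ be the $k$-th Dirichlet eigenfunction and let $b\in E$. Since $q_b=0$, we have $\int qh_b=0$ for all $h\in W^{1,1}_0(\Omega)$. So (3) and (4) give $Q(u_b)=-P_b(u)$ and $Q(u_b,\cdot)=0$ on $H^1_0$. Hence
$$Q(z+u_b)=Q(z)-P_b(u)\le0\qquad(z\in Z,\ b\in E). \tag{6}$$

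These functions form a space of dimension $k+r$. Otherwise $u_b\in H^1_0$ for some unit vector $b\in E$. With $\ell=b\cdot x$ we would get
$$0=Q(u,\ell u_b)-Q(u_b,\ell u)=\int(u_b^2-uu_{bb})=2\int u_b^2,$$
and then $\int u^2=-2\int\ell uu_b=0$. So some nonzero $v=z+u_b$ is orthogonal to $\psi^1,\dots,\psi^{k+r-1}$, and (M) gives $\mu_{k+r}\le\lambda_k$.

Suppose that $\Gamma$ exists and equality holds. Then $Q(v,\cdot)=0$ on $H^1$, so $b\neq0$ by (U). Normalize so that $b=e_1$. By (6), $P_b(u)=0$. The quadratic form $P_b$ is nonnegative on $H^2\cap H^1_0$, so Cauchy–Schwarz gives $\sum_{j\ge2}\int B^j(u,w)=0$ for every $w$ in that space.

Take $w=\chi g$, where $g$ is a smooth local defining function of $\Gamma$ and $\chi$ is any smooth function supported in a small ball centred on $\Gamma$. Formula (2) applies, since its derivation needs only $u\in H^2\cap H^1_0$, smoothness of $w$, and smoothness of $\partial\Omega$ near the support of $w$. Thus
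$$\int_\Gamma\chi\,g_\nu\,u_\nu\sum_{j\ge2}\mathrm{II}(\tau^j,\tau^j)=0.$$
Here $g_\nu\ne0$, and the sum is positive because $\sum_{j\ge2}|\tau^j|^2\ge1$. So $u_\nu=0$ on an open part of $\Gamma$, contradicting (U). $\square$

The last result already has a short proof by Filonov's method [F1]. I include it for completeness and claim no novelty for it.

**Theorem 4** ([S, Theorem 5.9]). *Consider $-\operatorname{div}A\nabla$ on a bounded Lipschitz domain, with $A$ bounded, real symmetric and uniformly elliptic. If $A(x)$ has an eigenpair independent of $x$, then $\mu_{k+1}\le\lambda_k$ for all $k$. If there are two such pairs with linearly independent eigenvectors, and $A\in C^\infty(\overline\Omega)$, then the inequality is strict.*

*Proof.* Use complex functions and $Q(v,w)=\int(A\nabla v\cdot\nabla\bar w-\lambda v\bar w)$, for which (M) holds unchanged. In the span of the constant eigenvectors, choose a real $\xi$ with $A\xi\cdot\xi=\lambda$, and put $w=e^{i\xi\cdot x}$. Since $A\xi$ is constant, $Q(w,\cdot)=0$ on $H^1_0$. Also $Q(w)=0$ and $w\notin H^1_0$. So $Q\le0$ on the $(k+1)$-dimensional space $Z+\mathbb Cw$, and $\mu_{k+1}\le\lambda$.

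Under the second hypothesis, $\xi$ ranges over an ellipse, which gives infinitely many linearly independent functions $w$. Choose $w\notin Z+N$, where $N$ is the Neumann eigenspace at $\lambda$. Then $(Z+\mathbb Cw)\cap N=Z\cap N=\{0\}$ by (U), so (M) excludes equality. $\square$
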